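\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[From covers to partitions by Cantor sets]{From covers to partitions by Cantor sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When is a union of Cantor sets also a disjoint union of Cantor sets? Brian showed that this is so for first countable spaces of size at most $\cc$, for metrizable spaces of size at most $\cc^{+\w}$, and for Borel subsets of complete metric spaces. We deduce all three theorems from one short, elementary construction.

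The first two become cases of a single theorem about spaces with a base in which no point lies in more than $\cc$ sets. The third extends to Souslin sets.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cantor set} in a space $X$ is a subspace homeomorphic to $2^\w$, and a \emph{packing} is a family of pairwise disjoint Cantor sets. Call $X$ \emph{coverable} if it is a union of Cantor sets, and \emph{partitionable} if it is the union of a packing. Brian \cite[Theorems 2.3, 3.5 and 4.3]{Brian} proved that a coverable space $X$ is partitionable in each of the following cases:
\begin{itemize}
\item[$\circ$] $X$ is first countable and $|X|\le\cc$;
\item[$\circ$] $X$ is metrizable and $|X|\le\cc^{+\w}=\sup_{n<\w}\cc^{+n}$;
\item[$\circ$] $X$ is a Borel subset of a complete metric space.
\end{itemize}
It follows from the third case that every complete metric space without isolated points is partitionable. He also showed that neither cardinal bound can be raised.

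This note gives a simpler proof of these theorems. Section 2 shows how to turn a packing into a partition when it covers $|U|$ points of every open set $U$. It then remains to check that a maximal packing has this property. We do so for the first two cases together in Section 3, where we also verify the sharpness of the bounds, and for the third case in Section 4. Section 5 recovers Brian's characterization of the partitionable metrizable spaces.

The plan of starting from a maximal packing, and attaching to each uncovered point a sequence of Cantor sets converging to it, is Brian's. Its difficulty lies in keeping the sequences for different points disjoint. In \cite{Brian} the packing is first refined, by way of the topological characterization of $\w^\w$, and its members are then distributed. The distribution is done twice: by recursion in the first countable case, and by paracompactness and a further refinement in the metrizable case. We reverse the order. Points are first matched with \emph{points} of the packing. Each Cantor set is cut up only afterwards, when we know which open sets it must supply with a piece, and there are at most $\cc$ such demands on it. One construction then serves all cases, with no use for the preliminary refinement or for local finiteness. Counting points also removes the appeal to cellularity and the Erd\H{o}s--Tarski theorem. In the Borel case, a direct tree construction replaces the representation theorem of Stone \cite{StoneBorel} quoted in \cite{Brian}.

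The subject goes back to Bankston and McGovern \cite[Theorem 2.10]{BM}. They partitioned complete metric spaces without isolated points into Cantor sets under additional axioms: $\mathsf{CH}$ for spaces of size at most $\cc$, and $\mathsf{MA}$ for separable spaces.

All spaces below are Hausdorff. We use two standard facts.
\begin{itemize}
\item[(A)] The square $2^\w\times2^\w$, and every nonempty clopen subset of $2^\w$, is homeomorphic to $2^\w$.
\item[(B)] Let $C_0,C_1,\dots$ be disjoint Cantor sets not containing $x$. Suppose they \emph{converge} to $x$, meaning that each neighborhood of $x$ contains all but finitely many of them. Then $\{x\}\cup\bigcup_nC_n$ is a Cantor set.
\end{itemize}
For (B), send the zero sequence to $x$, and map the sequences beginning with $0^n1$ homeomorphically onto $C_n$. This is a continuous bijection with compact domain, hence a homeomorphism.

\section{Partitioning spaces with a thin base}

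Call a base \emph{thin} if each point belongs to at most $\cc$ of its members. Call a packing in $X$ \emph{full} if its union $D$ satisfies $|U\cap D|=|U|$ for every open $U\sub X$. We begin by cutting up a single Cantor set.

\begin{lemma}\label{lem:cut}
Let $K$ be a Cantor set, and let $(U_i)_{i\in I}$ be open sets meeting $K$, not necessarily distinct, with $|I|\le\cc$. Then some partition of $K$ into Cantor sets has pairwise distinct members $C_i\sub U_i$, $i\in I$.
\end{lemma}

\begin{proof}
Identify $K$ with $2^\w\times2^\w$. Each $U_i$ contains a nonempty clopen box $A_i\times B_i$. Since $|A_i|=\cc$, we can list $I$ in order type at most $\cc$ and successively pick distinct points $t_i\in A_i$. Put $C_i=\{t_i\}\times B_i$. Each column $\{t\}\times2^\w$ meets at most one $C_i$, so the rest of the column is clopen in it, and is therefore empty or a Cantor set. The $C_i$ and the nonempty remainders form the partition.
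\end{proof}

\begin{theorem}\label{thm:full}
A first countable space with a thin base and a full packing is partitionable.
\end{theorem}

\begin{proof}
Let $\B$ be a thin base, and let $\Q$ be a full packing with union $D$. For each $U\in\B$ fix an injection $f_U\colon U\to U\cap D$. Assign each pair $(x,U)$ with $x\in U\in\B$ to the member of $\Q$ that contains $f_U(x)$. This member meets $U$.

At most $\cc$ pairs are assigned to any one $K\in\Q$. Indeed, $(x,U)$ is determined by $f_U(x)$ and $U$, and there are only $\cc$ points of $K$, each lying in at most $\cc$ members of $\B$. Applying Lemma~\ref{lem:cut} to every $K\in\Q$, we obtain a partition of $D$ into Cantor sets with pairwise distinct members
\[
C(x,U)\sub U\qquad(x\in U\in\B).
\]

Let $x\notin D$. As $D$ is dense, $x$ is not isolated, so it has a local base $U_0\supsetneq U_1\supsetneq\cdots$ drawn from $\B$. By (B), $\{x\}\cup\bigcup_nC(x,U_n)$ is a Cantor set. Different points $x$ use different members of the partition of $D$. So these Cantor sets, together with the unused members, partition the whole space.
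\end{proof}

The theorem will be applied to maximal packings, which exist by Zorn's Lemma.

\begin{lemma}\label{lem:max}
The union $D$ of a maximal packing in $X$ meets every Cantor set in $X$. If $X$ is coverable, then $|U\cap D|\ge\cc$ for every nonempty open $U$; in particular, $D$ is dense.
\end{lemma}

\begin{proof}
The first assertion restates maximality. If $X$ is coverable, then $U$ meets a Cantor set. By (A), $U$ contains $\cc$ disjoint Cantor sets, and each of them meets $D$.
\end{proof}

\section{Partitioning small spaces}

The metrizable case of the next lemma is classical. Its proof uses the well-ordering device of \cite{StonePara,Rudin}, in an easier setting.

\begin{lemma}\label{lem:base}
First countable spaces of size at most $\cc$ have thin bases, and so do all metrizable spaces.
\end{lemma}

\begin{proof}
A space of the first kind has a base of size at most $\cc$. Given a metric space $(X,d)$, well-order it by $\prec$. For $z\in X$ and rational $r>0$, put
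\[
V(z,r)=B(z,r)\setminus\overline{\textstyle\bigcup_{z'\prec z}B(z',r)}.
\]
For fixed $r$ these open sets are disjoint, so each point lies in only countably many $V(z,r)$. To see that they form a base, take a ball $B(x,\varepsilon)$, let $z$ be its first point, and choose a rational $r$ with $d(x,z)<r<\varepsilon$. For $z'\prec z$, the ball $B(z',r)$ misses $B(x,\varepsilon-r)$. Hence $x\in V(z,r)\sub B(x,2\varepsilon)$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $X$ be first countable with a thin base, and let $|X|\le\cc^{+\w}$. Then $X$ is partitionable if and only if it is coverable. In particular, this equivalence holds for metrizable spaces of size at most $\cc^{+\w}$, and for first countable spaces of size at most $\cc$.
\end{theorem}

\begin{proof}
Partitionable spaces are trivially coverable. Suppose $X$ is coverable, and let $D$ be the union of a maximal packing. By Theorem~\ref{thm:full}, it suffices to show that this packing is full.

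Suppose instead that $U$ is open and $\kappa=|U\cap D|<|U|$. By Lemma~\ref{lem:max}, $\cc\le\kappa<\cc^{+\w}$, so $\kappa=\cc^{+n}$ for some $n<\w$. Then $\kappa^{\aleph_0}=\kappa$, by induction from $\cc^{\aleph_0}=\cc$ and Hausdorff's formula $(\lambda^+)^{\aleph_0}=\lambda^+\cdot\lambda^{\aleph_0}$. But $D$ is dense, so every point of $U$ is the limit of a sequence in $U\cap D$. Hence $|U|\le\kappa^{\aleph_0}=\kappa$, a contradiction.

The last assertion follows from Lemma~\ref{lem:base}.
\end{proof}

This proves the first two theorems. For completeness we also check that their bounds are sharp. The examples are Brian's \cite[Theorems 2.4 and 3.8]{Brian}, the second slightly modified, and nothing later depends on them. Write $\bar0$ for the zero sequence in $2^\w$.

\begin{proposition}
Among the coverable spaces that are not partitionable, there is a first countable one of size $\cc^+$ and a metrizable one of size $\cc^{+(\w+1)}$.
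\end{proposition}

\begin{proof}
Let $E$ consist of the ordinals below $\cc^+$ of cofinality $\w$, and $F$ of the successor ordinals below $\cc^+$. Give $\cc^+\times2^\w$ the lexicographic order topology, and consider the subspace $(E\times\{\bar0\})\cup(F\times2^\w)$. It is first countable. It is coverable by (B), since the Cantor sets $\{\gamma_n\}\times2^\w$ converge to $(\alpha,\bar0)$ whenever $\gamma_n\in F$ increase to $\alpha\in E$. Suppose it is partitioned into Cantor sets. For $\alpha\in E$, the point $(\alpha,\bar0)$ is not isolated in its member of the partition, so that member has a point with first coordinate $\beta<\alpha$. By Fodor's Lemma, one $\beta$ works for $\cc^+$ values of $\alpha$. But the members meeting $\{\beta\}\times2^\w$ cover at most $\cc$ points.

For the second space, let $\kappa=\cc^{+\w}$ and $P=\prod_n\cc^{+(n+1)}$, with discrete factors. Write $f<^*g$ if $f(n)<g(n)$ for all large $n$. Every $G\sub P$ of size at most $\kappa$ has a $<^*$-bound: write $G$ as an increasing union of sets $G_n$ with $|G_n|\le\cc^{+n}$, and take $n\mapsto\sup\{f(n)+1:f\in G_n\}$. So there is a set $Y\sub P$ well-ordered by $<^*$ in type $\kappa^+$.

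Suppose $K\sub Y$ is a Cantor set, and let $V$ be a nonempty open subset of $K$. Then $V\times V$ is covered by its nowhere dense diagonal, the closed sets $\{(f,g):f(n)<g(n)\text{ for all }n\ge m\}$ for $m<\w$, and their reflections. By Baire's theorem there are nonempty open $V',W\sub V$ with $f<^*g$ for all $f\in V'$ and $g\in W$. Picking a point of $W$ and repeating inside $V'$ produces an infinite descending sequence in $Y$. So $Y$ contains no Cantor set.

As $P$ has a base of size $\kappa$, there is a dense $S\sub Y$ with $|S|\le\kappa$. The subspace $(Y\times\{\bar0\})\cup(S\times2^\w)$ of $Y\times2^\w$ is metrizable and has size $\kappa^+$. It is coverable by (B): if distinct $s_n\in S$ converge to $y\in Y\setminus S$, then the Cantor sets $\{(s_n,t):t\text{ begins with }0^n\}$ converge to $(y,\bar0)$. Each of its Cantor sets meets $S\times2^\w$, so a packing has at most $\kappa$ members and covers at most $\kappa$ points.
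\end{proof}

\section{Borel sets in complete metric spaces}

Here the cardinal arithmetic in Theorem~\ref{thm:small} is replaced by a perfect set theorem. Non-separable results of this kind are due to Stone \cite{StoneBorel}, and we claim no novelty for the statement. The proof below is the usual perfect set argument for analytic sets, combined with the device, familiar from \cite{ET}, of passing to an open set that minimizes a cardinal invariant.

\begin{lemma}\label{lem:perfect}
Let $f\colon Z\to X$ be a continuous map of metric spaces, where $Z$ is complete and has a base of size at most $\kappa$, an infinite cardinal. If $|f[Z]|>\kappa$, then $f[Z]$ contains more than $\kappa$ disjoint Cantor sets.
\end{lemma}

\begin{proof}
Delete from $Z$ every basic open set whose image has size at most $\kappa$. The image of the whole deleted part has size at most $\kappa$. Replacing $Z$ by the nonempty closed set that remains, we may thus assume that $|f[V]|>\kappa$ for every nonempty open $V\sub Z$.

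Say that an open set \emph{splits into $\lambda$} if it contains $\lambda$ nonempty open sets with pairwise disjoint images. Every nonempty open set splits into $2$, since $f$ is not constant on it. Choose a nonempty open $V$ for which the least cardinal into which $V$ does not split is as small as possible. Then whenever $V$ splits into $\lambda$, so does every nonempty open set.

Let $N_n$ be a maximal subset of $f[V]$ whose points are at mutual distances at least $2^{-n}$. Every point of $f[V]$ is the limit of a sequence in $N=\prod_nN_n$, so $|N|>\kappa$. The open balls of radius $2^{-n-1}$ about the points of $N_n$ are disjoint, and their preimages in $V$ show that $V$ splits into $|N_n|$. Hence every nonempty open set splits into $|N_n|$, and therefore into $|A_n|$, where $A_n=N_n\times2$.

Starting from $V_\emptyset=V$, we can now split and shrink repeatedly to get nonempty open sets $V_s$, for $s\in\prod_{k<n}A_k$ and $n<\w$, such that the sets $V_{s^\frown a}$ $(a\in A_n)$ have disjoint images, diameters less than $2^{-n}$, and closures inside $V_s$. By completeness, for each $p\in\prod_nA_n$ the set $\bigcap_nV_{p\restriction n}$ is a single point $g(p)$. With the $A_n$ discrete, $f\circ g$ is a continuous injection on $\prod_nA_n\approx N\times2^\w$. The images of the sets $\{u\}\times2^\w$, $u\in N$, are the required Cantor sets.
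\end{proof}

A subset of a metric space $M$ is \emph{Souslin} if it is the projection of a closed subset of $M\times\w^\w$. We recall the proof of a standard fact.

\begin{lemma}
Every Borel subset of a metric space is Souslin.
\end{lemma}

\begin{proof}
Closed sets are Souslin. If $A_n$ is the projection of a closed set $F_n$, then $\bigcup_nA_n$ and $\bigcap_nA_n$ are the projections of the closed sets
\[
\{(x,n,p):(x,p)\in F_n\}\quad\text{and}\quad\{(x,(p_n)_n):(x,p_n)\in F_n\text{ for all }n\}.
\]
Since $\w\times\w^\w\approx(\w^\w)^\w\approx\w^\w$, both are Souslin. In particular open sets, being $F_\sigma$, are Souslin. So the Souslin sets with Souslin complement form a $\sigma$-algebra containing the open sets.
\end{proof}

\begin{theorem}\label{thm:Borel}
Let $X$ be a Borel, or more generally Souslin, subset of a complete metric space $M$. Then $X$ is partitionable if and only if it is coverable.
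\end{theorem}

\begin{proof}
Suppose $X$ is coverable, and let $D$ be the union of a maximal packing. By Theorem~\ref{thm:full} and Lemma~\ref{lem:base}, it suffices to show that this packing is full. Let $U$ be a nonempty open subset of $X$, and put $\kappa=|U\cap D|$. By Lemma~\ref{lem:max}, $\kappa$ is infinite and $U\cap D$ is dense in $U$, so $U$ has a base of size at most $\kappa$.

Write $X$ as the projection of a closed set $F\sub M\times\w^\w$. The set $Z=F\cap(U\times\w^\w)$ is open in $F$, hence completely metrizable. It has a base of size at most $\kappa$, and it projects onto $U$. If $|U|>\kappa$, then Lemma~\ref{lem:perfect} gives more than $\kappa$ disjoint Cantor sets in $U$. This is impossible, as each of them meets $U\cap D$. So $|U|=\kappa$.
\end{proof}

\begin{corollary}
For a completely metrizable space, being partitionable, being coverable, and having no isolated points are equivalent.
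\end{corollary}

\begin{proof}
Coverable spaces have no isolated points. Conversely, suppose there are no isolated points. Then every nonempty open set contains a Cantor set, by the construction that ends the proof of Lemma~\ref{lem:perfect}, with $f$ the identity and $A_n=2$. Given a point $x$, choose disjoint balls that miss $x$ and converge to it, and take a Cantor set in each. By (B), $x$ lies in a Cantor set. Thus the space is coverable, and Theorem~\ref{thm:Borel} applies.
\end{proof}

\section{One further consequence}

The main tool of \cite{Brian} is its Theorem 3.1, a list of equivalent conditions on a metrizable space. We have not needed it, but it too can be read off from Section 2.

\begin{corollary}
Let $X$ be first countable with a thin base, for example metrizable. The following are equivalent, where $U$ ranges over the nonempty open sets.
\begin{enumerate}
\item $X$ is partitionable.
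\item Some partition of $X$ into Cantor sets has $|U|$ members inside each $U$.
\item Some packing has $|U|$ members inside each $U$.
\item Some packing has a member meeting each $U$, and has $|U|$ such members whenever $|U|>\cc$.
\item Each $U$ contains $|U|$ disjoint Cantor sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies the other conditions. Each of the others provides a full packing. In (1), (3) and (4) the given packing is full, because an open set that meets a Cantor set contains $\cc$ of its points. Under (5), any maximal packing is full by Lemma~\ref{lem:max}.

Finally, the partition built from a full packing in Theorem~\ref{thm:full} satisfies (2). In the notation of that proof, choose for each $x\in U\cap D$ some $V_x\in\B$ with $x\in V_x\sub U$. The sets $C(x,V_x)$ are left unused, since $x\in D$. They are therefore $|U\cap D|=|U|$ distinct members of the final partition, all inside $U$.
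\end{proof}

\end{document}
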